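\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{examples}{Examples}[section]

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T^2}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\vt{\vartheta}
\def\dist{\operatorname{dist}}

\title{From the dimension of the strong directions to the shortest path between two balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_r(x,y)$ be the number of iterates that the ball of radius $r$ around $y$ needs in order to meet the ball of radius $r$ around $x$. We determine its growth for nonlinear, non-conformal maps, with no genericity assumption. Consider any real-analytic expanding map of the two-torus with a dominated splitting and an irreducible linear part. Assume that the top Lyapunov exponent of its measure of maximal entropy is at most $h_{\rm top}$. Let $\nu$ be a Gibbs measure with exponents $\lambda_1>\lambda_2$ and entropy larger than $\lambda_1$, for instance the absolutely continuous one. We prove that for every $x$ and $\nu$-almost every $y$, the ratio $T_r(x,y)/|\log r|$ converges to $1/\lambda_1+(\lambda_1-\lambda_2)/(\lambda_1h_{\rm top})$. The proof rests on a dichotomy: either the strong unstable foliation is conjugate to a linear one, or the law of the strong unstable direction has dimension one.
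\end{abstract}
\begin{center}
{\bf Running head:} The shortest path between two balls.\\
{\bf Subject class:} 37B20, 37C45, 37D20, 37D35, 28A80.
\end{center}

\tableofcontents

\section{Introduction: the shortest path between two balls}

Cut the phase space of a map into small cells, and draw an arrow from one cell to another whenever the image of the first meets the second. The result is a communication net, and one wants to know how many arrows separate a source from a target. Abadi and Lambert \cite{AbLa} answered this for the shift, with the $n$-strings as cells. Under positive entropy and a specification property, the shortest path between two independent strings has length $(1+o(1))n$. For a smooth map $f$ the natural cells are balls.

\begin{definition}
The shortest path from the source $y$ to the target $x$ at scale $r$ is
$$
T_r(x,y)=\inf\{N\ge1 \ :\ B(y,r)\cap f^{-N}B(x,r)\neq\emptyset\}.
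$$
\end{definition}

For a conformal map a ball is comparable to a cylinder, and the symbolic answer becomes $|\log r|/\lambda$, where $\lambda$ is the Lyapunov exponent. With two exponents $\lambda_1>\lambda_2$ this comparison fails. After $|\log r|/\lambda_1$ iterates the ball is a thin strip of unit length, and only after $|\log r|/\lambda_2$ iterates is it sure to cover everything. In between, the strip may fill the space or it may keep falling on itself. For $(x_1,x_2)\mapsto(3x_1,2x_2)$ it falls on itself, and the shortest path between two typical balls has length about $|\log r|/\log 2$.

We show that, for every map of a large class, the strip fills the space as fast as the number of preimages allows. Throughout the paper $f$ is a real-analytic map of $\T=\R^2/\Z^2$ with the following properties.
\begin{itemize}
\item[(H1)] It is \emph{expanding}: $\|(Df^n)^{-1}\|\to0$ uniformly.
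\item[(H2)] It is \emph{dominated}: there is a continuous field of closed arcs of directions $\cC(y)$ with $Df(y)\cC(y)\subset\operatorname{int}\cC(fy)$.
\item[(H3)] Its linear part $A$, the integer matrix by which it acts on homology, has no rational eigenvalue.
\end{itemize}
We put $D=|\det A|$, so that $h_{\rm top}=\log D$. A \emph{Gibbs measure} is the equilibrium state of a H\"older potential, and $\mu_{\max}$ is the measure of maximal entropy.

Our main result is theorem \ref{main}. Suppose that $\lambda_1(\mu_{\max})\le\log D$, as happens whenever $\|Df\|\le D$. Let $\nu$ be a Gibbs measure with entropy $h(\nu)>\lambda_1(\nu)$. Then for \emph{every} target $x$ and $\nu$-almost every source $y$,
\begin{equation}\label{formula}
\lim_{r\to0}\frac{T_r(x,y)}{|\log r|}
=\frac1{\lambda_1(\nu)}+\frac{\lambda_1(\nu)-\lambda_2(\nu)}{\lambda_1(\nu)\,\log D}\ .
\end{equation}
The two terms correspond to two stages. During $n=|\log r|/\lambda_1$ steps the ball follows its centre and becomes a strip of width $e^{-n(\lambda_1-\lambda_2)}$. This strip then contains one of the $D^k$ preimages of order $k$ of the target roughly as soon as $D^k$ exceeds the inverse of its width.

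The one-ball quantity $T_r(y,y)$ was studied by Saussol, Troubetzkoy and Vaienti \cite{STV1,STV2}. For expanding maps they placed its rate between $1/\lambda_1$ and $1/\lambda_2$ (see also \cite{Ol}). They computed the intermediate value $2/(\lambda_1+\lambda_2)$ for a linear example, using continued fractions, and conjectured that dimension over entropy is a lower bound in general. A ratio of dimension to entropy also gives the dissipation time of toral automorphisms \cite{FaWo}. We know of no earlier exact rate, for one ball or for two, on an open set of non-conformal expanding maps. Formula \eqref{formula} shows that for two balls the conjectured bound fails for the absolutely continuous measure, unless that measure has maximal entropy. We do not treat the diagonal $x=y$. When $\lambda_1(\mu_{\max})>\log D$ we obtain only upper and lower bounds.

Results valid for every non-conformal system of a class, and not only for almost every one, have recently been obtained in dimension theory \cite{BHR,ReSh}. The closest to our setting is due to Li, Pan, Tong and Xu \cite{LPTX}, who compute the dimension of dominated non-integrable surface repellers. Such results concern the distribution of the preimages of order $k$ across a strip at scales down to $e^{-k\lambda_2}$. Formula \eqref{formula} needs the exponentially smaller scale $D^{-k}$.

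We reach that scale through the strong unstable direction at a point, viewed as a random function of the past. We prove that its law has dimension one unless $f$ is rigid. For skew products the analogous laws are the fibre measures of Tsujii's solenoidal attractors \cite{Ts}, whose dimension in the analytic case was found by Ren \cite{Ren}. Several ideas are borrowed. The use of the group structure of the pasts comes from Gao and Shen \cite{GaSh}. Lemma \ref{exact} follows \cite{FeHu,HoSo}, and lemma \ref{low} is a version of Hochman's uniform entropy dimension \cite{Ho}. Comparing two nearby parameters to gain entropy is the principle of Wu \cite{Wu} and of \cite{LPTX}; here we apply it to jets of any order, without an inverse theorem. Section \ref{sec:energy} is a dynamical form of the Fourier proof of Marstrand's projection theorem \cite{Ma}.

Section \ref{sec:dir} introduces the strong directions and proves the dichotomy. Their dimension is computed in section \ref{sec:dim} and turned into an energy inequality in section \ref{sec:energy}. Section \ref{sec:conc} states the concentration theorem, gives examples and proves it for non-rigid maps. Rigid maps are handled in section \ref{sec:rigid}.

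\section{The strong directions}\label{sec:dir}

The letters $C,c$ denote positive constants that may change from line to line, and $u\asymp v$ means $cv\le u\le Cv$. Let $F:\R^2\to\R^2$ be a lift of $f$, so that $F(x+m)=F(x)+Am$ for $m\in\Z^2$. By Shub's theorem \cite{Sh}, $A$ is expanding and there is a homeomorphism $\Phi$ of $\R^2$ with
$$
\Phi\circ F=A\circ\Phi,\qquad \Phi(x+m)=\Phi(x)+m .
$$
The inverse branches of $f^n$ are indexed by $\Sigma_n=\Z^2/A^n\Z^2$. They are the maps $\varphi_\omega^n(x)=F^{-n}(x+\omega)$, defined up to an integer translation. We omit $n$ when it is clear. The space of \emph{pasts} is the compact group $\Sigma=\varprojlim\Sigma_n$, in which $\Z^2$ is dense.

Directions are points of the circle $\R/\pi\Z$. We set
$$
a_n(y)=\|Df^n(y)\|,\quad b_n(y)=\|Df^n(y)^{-1}\|^{-1},\quad \zeta_n=b_n/a_n,\quad I_n(y)=Df^n(y)\cC(y).
$$
Let $U_n(y)$ be the direction of the major axis of the image of the unit disc under $Df^n(y)$. The exponents $\lambda_1,\lambda_2$ of an ergodic measure are the almost sure growth rates of $a_n,b_n$, and we write $\chi=\lambda_1-\lambda_2$.

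A Gibbs measure $\nu$ is mixing, non-atomic and of full support \cite{PrUr}. It has a positive H\"older function $g$ with $\sum_{fq=x}g(q)=1$ and $h(\nu)=-\int\log g\,d\nu$. If $g_n=\prod_{i<n}g\circ f^i$, then for Borel sets $Z$ of diameter less than one
\begin{equation}\label{gibbs}
\nu(\varphi^n_\omega Z)=\int_Z g_n\circ\varphi^n_\omega\,d\nu .
\end{equation}

We use the following standard consequences of (H1) and (H2), all uniform in $n$ and $\omega$.
\begin{itemize}
\item[(D1)] The values of $a_n,b_n,g_n$ at $\varphi_\omega z$ change by a bounded factor when $z$ ranges over a set of bounded diameter.
\item[(D2)] $\zeta_n\to0$ exponentially, and $Df^n(y)$ stretches the vectors of $\cC(y)$ by a factor $\asymp a_n(y)$. Hence it acts on the arc $\cC(y)$ with derivative $\asymp\zeta_n(y)$, and $I_n(y)$ lies within $C\zeta_n(y)$ of $U_n(y)$.
\item[(D3)] If $y=\varphi_\omega z$ and $\rho\le1$, then by (D1)
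$$B(y,c\rho/a_n(y))\subset\varphi_\omega B(z,\rho)\subset B(y,C\rho/b_n(y)).$$
\end{itemize}

From now on $\nu$ is a Gibbs measure with entropy $h>\lambda_1$, and $\lambda_1,\lambda_2,\chi$ refer to $\nu$. Fix $1<d<h/\lambda_1$. By \eqref{gibbs} and (D3) we have $\nu(B(y,c/a_n(y)))\le Cg_n(y)$. So the ergodic theorem gives
\begin{equation}\label{frost}
\nu(B(y,\rho))\le\rho^d\quad\text{for $\nu$-a.e. $y$ and all small $\rho$.}
\end{equation}

\begin{definition}
The strong direction at $x\in\R^2$ with past $\omega\in\Sigma$ is the unique point $E_\omega(x)$ of $\bigcap_n I_n(\varphi^n_\omega x)$.
\end{definition}

Directly from the definition,
\begin{equation}\label{equiv}
E_\omega(x+m)=E_{\omega+m}(x),\qquad E_{A\omega}(Fx)=DF(x)E_\omega(x).
\end{equation}

\begin{lemma}\label{analytic}
Each $E_\omega$ is real-analytic on $\R^2$. It is jointly continuous in $(\omega,x)$, and so are all its derivatives in $x$.
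\end{lemma}
\begin{proof}
Choose $N$ so that the branches $\varphi$ of $f^{-N}$, and the action of $Df^N$ on the arcs $\cC(y)$, are strong contractions. Both extend holomorphically. For $0<\epsilon\ll\epsilon'\ll1$, consider the holomorphic maps $e:\R^2+iB(0,\epsilon)\to\mathbb C/\pi\Z$ with $e(x)$ within $\epsilon'$ of $\cC(\operatorname{Re}x)$. Every graph transform $e\mapsto (Df^N\circ\varphi)(e\circ\varphi)$ preserves this class and contracts the uniform distance. Thus $E_\omega$ is a limit of holomorphic maps, uniformly in $\omega$, each depending only on the image of $\omega$ in some $\Sigma_n$. Cauchy's estimates finish the proof.
\end{proof}

The main result of this section says that a single coincidence between two pasts forces all of them to coincide.

\begin{theorem}\label{dicho}
One of the following holds.
\begin{itemize}
\item[(a)] $f$ is \emph{separated}: the map $\omega\mapsto E_\omega$ is injective.
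\item[(b)] $f$ is \emph{rigid}: $E_\omega$ does not depend on $\omega$, and $\Phi$ maps its integral curves onto the lines parallel to an eigenline of $A$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $E_{\omega+e}=E_\omega$ for one $\omega$ and some $e\ne0$. By \eqref{equiv} the same holds for $\omega+m$, $m\in\Z^2$, and by density for all $\omega\in\Sigma$.

Take the integral curve of $E_\omega$ through $\Phi^{-1}x$, apply $\Phi$, translate by $-x$, and call the result $L(x,\omega)$. By the Poincar\'e--Bendixson theorem it is a closed set homeomorphic to $\R$. By \eqref{equiv}, $L$ is a function on the solenoid
$$
\mathbb S=(\R^2\times\Sigma)/\{(m,-m):m\in\Z^2\},
$$
and $L(Ap)=AL(p)$ for $p\in\mathbb S$. Here $A$ acts on $\mathbb S$ as an automorphism. Let
$$
G=\{q\in\mathbb S \ :\ L(p+q)=L(p)\text{ for all }p\}.
$$
This is a subgroup with $AG=G$. It is closed. Indeed, if $q$ is a limit of points of $G$, continuous dependence of integral curves gives $L(p\pm q)\subset L(p)$ for all $p$, hence equality. It is infinite, because it contains the non-zero points $A^n(0,e)$, which tend to zero.

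The dual group of $\mathbb S$ is $\widehat{\mathbb S}=\bigcup_n(A^{\top})^{-n}\Z^2$, and the annihilator of $G$ is invariant under $(A^\top)^{\pm1}$. Suppose that it is not trivial. Then it contains a non-zero $v\in\Z^2$ and also $A^\top v$, which are independent by (H3). So it contains $N\Z^2$ for some $N\ge1$, and hence $N\widehat{\mathbb S}$. The latter has finite index, which makes $G$ finite. This contradiction proves that $G=\mathbb S$.

So $L$ is a constant $L_0$. If $v\in L_0$, then $L_0=L(x+v,\omega)=L(x,\omega)-v=L_0-v$. Thus $L_0$ is a closed subgroup of $\R^2$ homeomorphic to $\R$, that is, a line. Since $AL_0=L_0$, we are in case $(b)$.
\end{proof}

\section{The dimension of the strong directions}\label{sec:dim}

Let $P_x$ be the probability on $\Sigma$ that gives mass $g_n(\varphi^n_\omega x)$ to each class $\omega\in\Sigma_n$. By (D1) all the $P_x$ are equivalent. Let $\P$ be the law of $z=(x,\omega)$, where $x\in[0,1)^2$ has law $\nu$ and $\omega$ has conditional law $P_x$. The sequence $x_{-n}=\varphi^n_\omega x\in\T$ is then stationary and ergodic. We write $z_n$ for the pair corresponding to $(x_{-n},x_{-n-1},\dots)$.

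\begin{definition}
Put $V=V(z)=E_\omega(x)$. We denote by $\vt_x$ the law of $V$ under $P_x$.
\end{definition}

These laws satisfy
\begin{equation}\label{selfsim}
\vt_x=\sum_{f^nq=x}g_n(q)\,Df^n(q)_*\vt_q ,
\end{equation}
and the term indexed by $q$ is carried by $I_n(q)$.

\begin{theorem}\label{dimone}
If $f$ is separated, then $\P$-almost surely
$$
\lim_{\rho\to0}\frac{\log\vt_x(B(V,\rho))}{\log\rho}=1 .
$$
\end{theorem}

We first show that the limit is a constant $\gamma$. Next we show that $\vt_x$ looks at least $\gamma$-dimensional at nearly all scales, and one-dimensional at a positive proportion of them. This is possible only if $\gamma=1$.

\begin{lemma}\label{exact}
The limit in theorem \ref{dimone} exists almost surely and is a constant $\gamma\in[0,1]$. Moreover, $\omega$ is not almost surely a function of $(x,V)$.
\end{lemma}
\begin{proof}
Let $p_n(z)$ be the proportion of the mass $\vt_x(I_n(x_{-n}))$ that comes from the term $q=x_{-1}$ in the one-step case of \eqref{selfsim}. That is,
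$$
p_n(z)\,\vt_x(I_n(x_{-n}))=g(x_{-1})\,\vt_{x_{-1}}(I_{n-1}(x_{-n})).
$$
Iterating, we find
\begin{equation}\label{tele}
-\log\vt_x(I_n(x_{-n}))=-\log g_n(x_{-n})+\sum_{i<n}\log p_{n-i}(z_i).
\end{equation}
The arcs $I_n(x_{-n})$ shrink to $V$. By differentiation of measures on the circle, $p_n$ converges almost surely to the conditional probability $p$ of the value $x_{-1}$ given $(x,V)$. Covering by arcs with overlap at most two, for each of the $D$ preimages, gives $\P(\inf_np_n<u)\le2Du$. So $\sup_n|\log p_n|$ is integrable.

Maker's theorem \cite{Mak} says that under these two conditions the last sum in \eqref{tele}, divided by $n$, tends almost surely to $\E\log p$. By (D2) and the strict invariance of $\cC$, the arc $I_n(x_{-n})$ lies between two balls centred at $V$ with radii $\asymp\zeta_n(x_{-n})=e^{-n\chi+o(n)}$. Hence the limit exists and equals $\gamma=(h+\E\log p)/\chi$. On a circle, necessarily $\gamma\le1$. If $\omega$ were a function of $(x,V)$, we would have $p=1$ and $\gamma=h/\chi>1$.
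\end{proof}

For integers $s,l\ge1$ define
$$
\Delta_{s,l}=\log_2\frac{\vt_x(B(V,2^{l-s}))}{\vt_x(B(V,2^{-s}))}\ \ge0 .
$$

\begin{lemma}\label{low}
There is $C$ such that, for every $\epsilon>0$ and all large $l$,
$$
\limsup_{S\to\infty}\frac1S\sum_{s\le S}\P\big(\Delta_{s,l}<(\gamma-2\epsilon)l\big)\le C\epsilon .
$$
\end{lemma}
\begin{proof}
We may assume $2\epsilon<\gamma$. Let $\mathcal G$ be the event that $\vt_x(B(V,\rho))\le\rho^{\gamma-\epsilon}$ for all $\rho\le\rho_0$, with $\rho_0$ so small that $\P(\mathcal G)\ge1-\epsilon$. For $s$ large, let $\tau=\tau_s$ be the first $n$ with $|I_n(x_{-n})|\le2^{l-s-1}$. Let $\vt'_x\le\vt_x$ be the law of $V$ under $P_x$ restricted to $\{z_\tau\in\mathcal G\}$.

Decompose $\vt_x$ as in \eqref{selfsim} at the stopping time $\tau$. The terms that charge a ball $B(v,2^{-s})$ are carried by $B(v,2^{l-s})$. By (D2), in each of them the ball pulls back to an arc of length at most $C2^{-l}$. Therefore, for large $l$,
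$$
\vt'_x(B(v,2^{-s}))\le C2^{-l(\gamma-\epsilon)}\vt_x(B(v,2^{l-s})).
$$
So if $\Delta_{s,l}<(\gamma-2\epsilon)l$, at least half of the mass of $B(V,2^{-s})$ comes from $\vt_x-\vt'_x$. Covering with overlap two, we see that this has probability at most $4\P(z_{\tau_s}\notin\mathcal G)$.

Finally, $\tau_s\le Cs$, and each $n\ge1$ equals $\tau_s$ for at most $C$ values of $s$. By stationarity the sum of these probabilities over $s\le S$ is at most $C\epsilon S+O(l)$.
\end{proof}

The next lemma uses $d>1$ to find points of a given set away from finitely many lines. We fix a norm on the real homogeneous polynomials in two variables of each degree.

\begin{lemma}\label{lines}
For every $k\ge0$ there is $c_1>0$ with the following property. Let $X\subset[0,1)^2$ be compact. For $\nu$-a.e. $x\in X$ there is a set $\mathcal I(x)\subset\N$ of lower density at least $c_1$ such that, for $i\in\mathcal I(x)$ and every homogeneous polynomial $R$ of degree $k+1$, some $x'\in X$ satisfies
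$$
|x-x'|\le2^{1-i},\qquad |R(x-x')|\ge c_1\|R\|\,2^{-(k+1)i}.
$$
\end{lemma}
\begin{proof}
Divide each dyadic square of level $nL$ into $4^L$ children. The children that come within one child's side length of $k+1$ given lines number at most $C_k2^L$. Call a square \emph{thick} if more than $C_k2^L$ of its children meet $X$.

Factor $R$ into complex linear forms. This gives real lines $\ell_0,\dots,\ell_k$ through the origin with $|R(t)|\ge c\|R\|\prod_j\dist(t,\ell_j)$. So if the square of level $i=nL$ containing $x$ is thick, the required $x'$ exists, with a constant depending only on $k$ and $L$.

Let $\nu^*$ be the measure that splits the mass of each square equally among its children meeting $X$. Let $Q_n(x)$ be the square of level $nL$ containing $x$, and let $t_n$ be the number of its thick ancestors. Then
$$
\nu^*(Q_n(x))\ge(C_k2^L)^{-n}2^{-Lt_n}.
$$
The set where $\nu^*(Q_n(x))>n^2\nu(Q_n(x))$ has $\nu$-measure at most $n^{-2}$. By the Borel--Cantelli lemma and \eqref{frost}, almost every $x\in X$ satisfies $\nu^*(Q_n(x))\le Cn^22^{-nLd}$ for large $n$. Hence
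$$\liminf_n t_n/n\ge d-1-(\log_2C_k)/L .$$
This is positive once $L$ is large in terms of $k$ and $d$.
\end{proof}

\begin{lemma}\label{high}
If $f$ is separated, there is $c>0$ such that for every $l\ge3$
$$
\liminf_{S\to\infty}\frac1S\sum_{s\le S}\P\big(\Delta_{s,l}\ge l+\log_2c\big)\ge c .
$$
\end{lemma}
\begin{proof}
\emph{Step 1: two pasts with a contact of finite order.} Let $J_k(\omega,x)$ be the Taylor polynomial of order $k$ of $E_\omega$ at $x$. Since $f$ is separated and $E_\omega$ is analytic, $x$ and all the $J_k$ determine $\omega$. By lemma \ref{exact}, $x$ and $J_0$ do not. So for some $k\ge0$ the homogeneous Taylor term $R(\omega,x)$ of degree $k+1$ is not almost surely a function of $(x,J_k)$.

Given $(x,J_k)$, draw $\omega'$ independently of $\omega$ and with the same conditional law. For some $c_0>0$,
$$
\P\big(\|R(\omega,x)-R(\omega',x)\|\ge3c_0\big)\ge2c_0 .
$$
Put $K=2^l$. Split the bounded range of $R$ into finitely many cells of diameter at most $\eta\le c_0$, where $\eta$ will be chosen small in terms of $K$. Pick a polynomial $R_\alpha$ in each cell $\alpha$. Call a pair $(\alpha,\beta)$ \emph{distant} if $\|R_\alpha-R_\beta\|\ge c_0$.

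Let $P_x^{\alpha\beta}$ be the law of $\omega$ given $x$, restricted to the event $\{R(\omega,x)\in\alpha,\ R(\omega',x)\in\beta\}$. These measures add up to $P_x$. By symmetry,
\begin{equation}\label{sym}
J_k(\cdot,x)\text{ has the same law under }P_x^{\alpha\beta}\text{ and under }P_x^{\beta\alpha}.
\end{equation}
In particular $E_\omega(x)$ has the same law $\vt_x^{\alpha\beta}$ under both. Let $w(x)$ be the total mass of the distant pairs. Then $\int w\,d\nu\ge2c_0$.

The measures $P_x^{\alpha\beta}$ lie in the separable space $L^1(P_0)$. By Lusin's theorem there is a compact set $X$ with $\nu(X)>1-c_0$ on which they satisfy \eqref{sym} and depend continuously on $x$ in total variation. Note that $\int_Xw\,d\nu\ge c_0$.

\emph{Step 2: invariance under a translation.} Take $x\in X$, a large $i\in\mathcal I(x)$ and a distant pair $(\alpha,\beta)$. Let $x'$ be given by lemma \ref{lines} for $R_\beta-R_\alpha$. Put
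$$
t=x-x',\qquad \theta=R_\beta(t)-R_\alpha(t),\qquad s=(k+1)i-s_0,\qquad\rho=2^{-s}.
$$
For a suitable integer $s_0$ and some $c_2\in(0,1)$, both independent of $K$, we have $c_2\rho\le|\theta|\le\rho$.

Let $Y(\omega)$ be the value at $x$ of the polynomial $J_k(\omega,x')$. By Taylor's formula, $P_{x'}^{\alpha\beta}$-almost surely
$$
|E_\omega(x)-Y(\omega)-R_\alpha(t)|\le C(\eta+2^{-i})\rho\le\rho/K,
$$
if $\eta$ is small and $i$ is large. The same holds $P_{x'}^{\beta\alpha}$-almost surely with $R_\beta$ in place of $R_\alpha$. By \eqref{sym} at $x'$, the variable $Y$ has the same law under these two measures. Replacing them by $P_x^{\alpha\beta}$ and $P_x^{\beta\alpha}$ costs $o(1)$ in total variation as $i\to\infty$. Writing $W^{u}$ for the closed $u$-neighbourhood of $W$, we obtain, uniformly over Borel sets $W$,
$$
\vt_x^{\alpha\beta}(W)\le\vt_x^{\alpha\beta}(W^{2\rho/K}+\theta)+o(1).
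$$
By iteration,
\begin{equation}\label{shift}
\vt_x^{\alpha\beta}(W)\le\vt_x^{\alpha\beta}(W^{\rho}+n\theta)+o(1),\qquad 1\le n\le K/8 .
\end{equation}

\emph{Step 3: the mass is spread out.} Let $c_3=c_2/112$ and
$$
W=\{v \ :\ \vt_x(B(v,K\rho))<c_3K\,\vt_x(B(v,\rho))\}.
$$
Let $J$ be an arc of length $K\rho/2$. For $v\in W\cap J$, the ball $B(v,\rho)$ carries more than a fraction $1/(c_3K)$ of the mass of $J^\rho$. So fewer than $c_3K$ such balls can be disjoint, and $W\cap J$ is covered by at most $c_3K$ arcs of length $4\rho$. It follows that each point lies in $W^\rho+n\theta$ for at most $7c_3K/c_2=K/16$ values of $n\le K/8$.

Averaging \eqref{shift} over $n$, we find that $W$ carries at most half of the mass of $\vt_x^{\alpha\beta}$, up to $o(1)$. The set $W$ does not depend on $(\alpha,\beta)$. Summing over the distant pairs gives
$$
P_x(\Delta_{s,l}\ge l+\log_2c_3)=\vt_x(W^c)\ge w(x)/2-o(1).
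$$
This holds on a set of $s$ of lower density at least $c_1/(k+1)$. Integrate over $X$ and use Fatou's lemma. The claim follows with $c=\min\{c_3,\ c_0c_1/(2k+2)\}$, which does not depend on $l$.
\end{proof}

\begin{proof}[Proof of theorem \ref{dimone}]
Suppose that $\gamma<1$. Fix $\epsilon>0$, and take $l$ so large that lemma \ref{low} applies and $l+\log_2c\ge(1+\gamma)l/2$. Let $\alpha_S$ and $\beta_S$ be the proportions of $s\le S$ at which the events of lemmas \ref{low} and \ref{high} occur. Then
$$
\frac1{Sl}\sum_{s\le S}\Delta_{s,l}\ \ge\ \gamma-2\epsilon-\alpha_S+\frac{1-\gamma}2\,\beta_S .
$$
The sum telescopes, so by lemma \ref{exact} the left side tends almost surely to $\gamma$. Since $\alpha_S$ and $\beta_S$ are bounded, Fatou's lemma gives $c(1-\gamma)/2\le(2+C)\epsilon$. This is false for small $\epsilon$.
\end{proof}

\section{The energy inequality}\label{sec:energy}

\begin{definition}
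The energy of a compactly supported signed measure $\sigma$ on $\R^2$ is
$$
\cE(\sigma)=\iint\frac{d\sigma(p)\,d\sigma(q)}{|p-q|}\ .
$$
We only consider measures for which this integral converges absolutely.
\end{definition}

The energy is the square of the norm of $\dot H^{-1/2}$ (see \cite{Ma}). That is, for absolute constants $c',c''$,
\begin{equation}\label{sobolev}
\cE(\sigma)=c'\int\frac{|\hat\sigma(\xi)|^2}{|\xi|}\,d\xi
=c''\sup_{v}\frac{|\int v\,d\sigma|^2}{[v]^2},\qquad
[v]^2=\iint\frac{|v(p)-v(q)|^2}{|p-q|^3}\,dp\,dq,
\end{equation}
where $v$ ranges over the non-zero Lipschitz functions with compact support. We write $\Psi\sigma$ for the image of $\sigma$ under a map $\Psi$.

\begin{lemma}\label{en}
\begin{itemize}
\item[(a)] If $\Psi$ is a $2$-bi-Lipschitz homeomorphism of $\R^2$, then $\cE(\Psi\sigma)\le2^7\cE(\sigma)$.
\item[(b)] If $L$ is linear and invertible, then $\cE(L\sigma)=c'\int|\hat\sigma(\xi)|^2|L\xi^\perp|^{-1}d\xi$.
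\item[(c)] If $0\le v\le1$ is $(1/r)$-Lipschitz with compact support of area $\mathcal A$, then $|\int v\,d\sigma|^2\le C\mathcal A\,r^{-1}\cE(\sigma)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $(a)$, a change of variables gives $[v\circ\Psi]^2\le2^7[v]^2$. For $(b)$, use $|\det L|\,|(L^\top)^{-1}\xi|=|L\xi^\perp|$. For $(c)$, we have $[v]^2\le2\mathcal A\int\min\{1,|t|^2/r^2\}|t|^{-3}dt\le C\mathcal A/r$.
\end{proof}

A single inverse branch can multiply the energy by as much as $e^{n\lambda_1}$. On average over typical branches the factor is only $e^{n\lambda_2}$.

\begin{theorem}\label{energy}
Let $f$ be separated and $\eta>0$. There are $l\ge1$, $\rho\in(0,1/4)$ and a continuous function $\psi$ on $\T$ with $\int\psi\,d\nu\le l(\lambda_2+\eta)$ such that the following holds. For all $x\in\R^2$, all $n\in l\N$ and all $\sigma$ supported in $B(x,\rho)$,
$$
\sum_{\omega\in\Sigma_n}g_n(\varphi_\omega x)\,e^{-\psi_n(\varphi_\omega x)}\,\cE(\varphi_\omega\sigma)\le\cE(\sigma),
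\qquad\text{where }\ \psi_n=\sum_{0\le i<n/l}\psi\circ f^{il}.
$$
\end{theorem}
\begin{proof}
For large $l$ define the continuous function
$$
M_l(q)=\sum_{f^lq'=f^lq}\frac{g_l(q')}{|U_l(q)-U_l(q')|+\zeta_l(q)+\zeta_l(q')}\ \le\ e^{Cl}.
$$
By \eqref{selfsim} and (D2),
$$
M_l(x_{-l})\le C\int\frac{d\vt_x(v)}{|V-v|+\zeta_l(x_{-l})}\ .
$$
By theorem \ref{dimone} the right side is almost surely at most $e^{o(l)}$. Since $x_{-l}$ has law $\nu$, Fatou's lemma gives
\begin{equation}\label{M}
\limsup_{l\to\infty}\frac1l\int\log M_l\,d\nu\le0 .
\end{equation}

Now fix any point $x$ and any unit vector $v$, which we also regard as a direction. Group the points $q\in f^{-l}x$ according to the power of two $u$ with $u/2<|v-U_l(q)|+\zeta_l(q)\le u$. There are at most $Cl$ groups. If a group has total $g_l$-weight $w$, then $M_l\ge w/(4u)$ on it. Also, by the singular value decomposition, $|Df^l(q)^{-1}v|\ge cu/b_l(q)$ on it. So each group contributes a bounded amount to the following sum, and
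\begin{equation}\label{margulis}
\sum_{f^lq=x}\frac{g_l(q)}{b_l(q)M_l(q)\,|Df^l(q)^{-1}v|}\le C_0\,l ,
\end{equation}
with $C_0$ independent of $l$, $x$ and $v$. Put $\psi=\log(2^7C_0\,l\,b_lM_l)$. By \eqref{M} we can fix $l$ with $\int\psi\,d\nu\le l(\lambda_2+\eta)$.

Let $\varphi$ be a branch of $f^{-l}$ and $L$ its affine approximation at $x$. If $\rho'$ is small in terms of $l$, then $\varphi\circ L^{-1}-\mathrm{id}$ is $\frac12$-Lipschitz on the ellipse $L(B(x,\rho'))$. Extend it to $\R^2$ with the same constant by Kirszbraun's theorem. Lemma \ref{en}$(a)$ then gives $\cE(\varphi\sigma)\le2^7\cE(L\sigma)$ for $\sigma$ supported in $B(x,\rho')$. Together with lemma \ref{en}$(b)$ and \eqref{margulis} for $v=\xi^\perp/|\xi|$, this proves the theorem for $n=l$ with radius $\rho'$.

Finally choose $\rho$ so that every inverse branch, of any order, maps $B(x,\rho)$ into the ball of radius $\rho'$ around the image of $x$. The general case follows by induction on $n/l$.
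\end{proof}

\section{Concentration}\label{sec:conc}

For $H>0$ write
$$
\Lambda_\nu(H)=\frac1{\lambda_1(\nu)}\left(1+\frac{\lambda_1(\nu)-\lambda_2(\nu)}{H}\right).
$$

\begin{theorem}\label{main}
Let $f$ be a real-analytic map of $\T$ satisfying (H1)--(H3), and let $\nu$ be a Gibbs measure with $h(\nu)>\lambda_1(\nu)$. Let $x\in\T$ be arbitrary.
\begin{itemize}
\item[(a)] For $\nu$-a.e. $y$,
$$\liminf_{r\to0}\frac{T_r(x,y)}{|\log r|}\ge\Lambda_\nu(\log D).$$
\item[(b)] If $\mu$ is a Gibbs measure with $h(\mu)\ge\lambda_1(\mu)$, then for $\nu$-a.e. $y$,
$$\limsup_{r\to0}\frac{T_r(x,y)}{|\log r|}\le\Lambda_\nu(h(\mu)).$$
\end{itemize}
In particular, if $\lambda_1(\mu_{\max})\le\log D$, the limit exists and is given by \eqref{formula}.
\end{theorem}

By Fubini's theorem, the same holds almost surely when the target is drawn from any probability measure, independently of the source.

\begin{corollary}
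Let $\nu$ be the absolutely continuous invariant measure. For every $x$ and Lebesgue-almost every $y$ the following hold.
\begin{itemize}
\item[(a)] $\limsup_{r\to0}T_r(x,y)/|\log r|\le2/h(\nu)$.
\item[(b)] If $f$ has constant Jacobian, the limit exists and equals $2/\log D$.
\item[(c)] If $\lambda_1(\mu_{\max})\le\log D$ and $\nu\ne\mu_{\max}$, the limit exists and is strictly smaller than $2/h(\nu)$.
\end{itemize}
\end{corollary}
\begin{proof}
Here $h(\nu)=\lambda_1+\lambda_2>\lambda_1$ and $\Lambda_\nu(h(\nu))=2/h(\nu)$. For $(a)$ take $\mu=\nu$. In $(b)$ we have $h(\nu)=\log D$, and in $(c)$ we have $h(\nu)<\log D$.
\end{proof}

\begin{examples}
Let $A=\left(\begin{smallmatrix}5&1\\1&3\end{smallmatrix}\right)$, with eigenvalues $4\pm\sqrt2$ and $D=14$.
\begin{itemize}
\item[(a)] Every analytic map that is $C^1$-close to $A$ satisfies (H1)--(H3) and $\|Df\|\le D$. So \eqref{formula} holds for all of them.
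\item[(b)] Let $\Psi$ be any analytic diffeomorphism of $\T$, homotopic to the identity, whose derivative never sends the strong eigenline of $A$ to the weak one. Then \eqref{formula} holds for $f=A^N\circ\Psi$ when $N$ is large. If $\Psi$ preserves area, the rate is $2/\log\deg f$. Since $f^nB(y,r)$ has area at most $\pi r^2(\deg f)^n$, no map with the same constant Jacobian can do better.
\item[(c)] Hypothesis (H3) cannot be removed. For $(x_1,x_2)\mapsto(3x_1,2x_2)$ the rate for Lebesgue measure is $1/\log2$, whereas \eqref{formula} would give $2/\log6$.
\end{itemize}
\end{examples}

The upper bound needs a density that lives near the preimages of $x$ and is close to Lebesgue measure in energy.

\begin{lemma}\label{density}
There is $c_*>0$, depending only on $f$, with the following property. Let $\mu$ be as in theorem \ref{main}$(b)$ and let $\eta>0$. For all large $k$ and all $m\ge0$ there is a bounded function $u$ on $\T$, vanishing outside the $Ce^{-kh(\mu)}$-neighbourhood of $f^{-(k+m)}x$, such that
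$$
\|u-1\|_{H^{-1/2}(\T)}\le e^{2\eta k-c_*m}.
$$
\end{lemma}
\begin{proof}
In this proof $g$ is the function associated with $\mu$, and $\delta=e^{-kh(\mu)}$. Let $\mathcal P$ be the set of $p\in f^{-k}x$ such that
$$
g_j(p)\le C_\eta e^{-j(h(\mu)-\eta)},\qquad a_j(p)\le C_\eta e^{j(\lambda_1(\mu)+\eta)}\qquad\text{for all }j\le k .
$$
With a large constant, such bounds hold on a set of $\mu$-measure at least $1/2$. By \eqref{gibbs} they then hold for a set of preimages of some point $x'$ of $g_k$-weight at least $1/2$. By (D1) we may pass from $x'$ to $x$, enlarging the constant. So $\sigma_0=\sum_{p\in\mathcal P}g_k(p)\delta_p$ has mass at least $c$.

Let $p\in\mathcal P$ and $\delta\le\rho\le c$, and let $j\le k$ be the largest integer with $a_j(p)\rho\le c$. By (D3) and (D1) we have $\sigma_0(B(p,\rho))\le Cg_j(p)$. If $j=k$, this is at most $C\delta e^{\eta k}$. If $j<k$, then $\rho\ge ce^{-j(\lambda_1(\mu)+\eta)}$, and $h(\mu)\ge\lambda_1(\mu)$ gives the bound $C\rho e^{2\eta k}$. In both cases
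$$
\sigma_0(B(p,\rho))\le C\rho\,e^{2\eta k}.
$$
Spread each atom of $\sigma_0$ uniformly over the ball of radius $\delta$ around it, and call the resulting density $u_0$. Summing over dyadic $\rho$,
$$
\|u_0\|^2_{H^{-1/2}}\le C\iint\frac{d\sigma_0(p)\,d\sigma_0(q)}{\dist(p,q)+\delta}\le Cke^{2\eta k}.
$$

Let $\varrho$ be the smooth positive invariant density of $f$. Multiply $u_0$ by a bounded factor so that $\int u_0\varrho=1$. The transfer operator $\mathcal L$ of Lebesgue measure is power bounded on $L^2$, and it has a spectral gap on $H^1$ \cite{Ba}: $\|\mathcal L^mw-\varrho\int w\|_{H^1}\le Ce^{-2c_*m}\|w\|_{H^1}$. Interpolation and duality give
$$
\|u_0\circ f^m-1\|_{H^{-1/2}}\le Ce^{-c_*m}\|u_0\|_{H^{-1/2}} .
$$
Take $u=u_0\circ f^m$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main} for separated maps]
Fix a small $\eta>0$ and take $l,\rho,\psi$ from theorem \ref{energy}. Constants may now depend on $\eta$. Fix a point $x_0$. By \eqref{frost} there is a compact set $Y\subset B(x_0,\rho/4)$ of positive measure such that $\nu'=\nu|_Y$ satisfies
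\begin{equation}\label{Y}
\nu'(B(p,t))\le Ct^d\quad\text{for all $p$ and $t$}.
\end{equation}
In particular $\cE(\nu')<\infty$.

For $n\in l\N$, call $\omega\in\Sigma_n$ \emph{typical} if at the point $\varphi_\omega x_0$
$$
|\log a_n-n\lambda_1|\le\eta n,\qquad|\log b_n-n\lambda_2|\le\eta n,\qquad\psi_n\le n(\lambda_2+2\eta).
$$
Write $g_\omega=g_n(\varphi_\omega x_0)$, and let $\sum'$ denote a sum over typical branches. Theorem \ref{energy} gives
\begin{equation}\label{avg}
{\sum}'g_\omega\,\cE(\varphi_\omega\sigma)\le e^{n(\lambda_2+2\eta)}\cE(\sigma)
\qquad\text{for $\sigma$ supported in $B(x_0,\rho)$.}
\end{equation}
Call $n$ a \emph{good time} for $y$ if $y\in\varphi_\omega Y$ for a typical $\omega\in\Sigma_n$. Since $f^l$ is ergodic and $\psi$ is continuous, for almost every $y$ all large $n\in l\N$ with $f^ny\in Y$ are good. Hence the ratio of consecutive good times tends to one. Note also that, for Borel sets $Z_\omega\subset Y$, by \eqref{gibbs} and (D1),
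\begin{equation}\label{union}
\nu\Big(\bigcup_{\omega\text{ typical}}\varphi_\omega Z_\omega\Big)\le C{\sum}'g_\omega\,\nu'(Z_\omega).
\end{equation}

\emph{Item $(a)$.} Put $r_n=e^{-n(\lambda_1+3\eta)}$. For $0\le k\le n\chi/\log D$ and typical $\omega$ let
$$
Z_\omega=\{z\in Y \ :\ \dist(\varphi_\omega z,f^{-(n+k)}x)\le r_n\}.
$$
By (D3), for large $n$ the preimages involved are of the form $\varphi_\omega p$ with $p\in F^{-k}(x+\Z^2)\cap B(x_0,2)$. There are at most $CD^k$ of them. So $\varphi_\omega Z_\omega$ is covered by $CD^k$ balls of radius $r_n$, and lemma \ref{en}$(c)$ gives $\nu'(Z_\omega)^2\le CD^kr_n\,\cE(\varphi_\omega\nu')$. By the Cauchy--Schwarz inequality and \eqref{avg},
$$
\Big({\sum}'g_\omega\,\nu'(Z_\omega)\Big)^2\le Ce^{n\chi}\,r_n\,e^{n(\lambda_2+2\eta)}=Ce^{-\eta n}.
$$
Now sum \eqref{union} over $k$ and $n$ and apply the Borel--Cantelli lemma. For almost every $y$ and all its large good times $n$,
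\begin{equation}\label{far}
\dist(y,f^{-N}x)>r_n\qquad\text{for }\ n\le N\le n(1+\chi/\log D).
\end{equation}
Given a large $N$, use the first good time with $n(1+\chi/\log D)\ge N$. We get
$$
\dist(y,f^{-N}x)\ge\exp\Big(-\frac{(\lambda_1+4\eta)N}{1+\chi/\log D}\Big).
$$
If $T_r(x,y)=N$, then $\dist(y,f^{-N}x)\le Cr$. Moreover $T_r(x,y)\to\infty$, because almost no $y$ is a preimage of $x$. Letting $\eta\to0$ along a sequence proves $(a)$.

\emph{Item $(b)$.} Fix $\epsilon>0$ and put
$$
k=\lceil n\chi/h(\mu)\rceil,\qquad m=\lceil\epsilon n\rceil,\qquad N=n+k+m,\qquad r_n=e^{-n(\lambda_1-2\eta)}.
$$
Let $u$ be given by lemma \ref{density}. Let $\kappa$ be a smooth cutoff supported in $B(x_0,\rho)$ and equal to one on $B(x_0,\rho/2)$. The signed measure $\sigma=\kappa(u-1)\,dz$ satisfies $\cE(\sigma)^{1/2}\le Ce^{2\eta k-c_*m}$.

For typical $\omega$, let $a,b$ be the values of $a_n,b_n$ at $\varphi_\omega x_0$, and let
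$$
Z_\omega=\{z\in Y \ :\ \dist(\varphi_\omega z,f^{-N}x)\ge r_n\}.
$$
Suppose that this set is not empty. By (D3) we can take $t=c/a$ such that the $t$-neighbourhood of $\varphi_\omega Y$ lies in $\varphi_\omega B(x_0,\rho/2)$. Consider the test function
$$
v=\max\{0,\ 1-\dist(\cdot,\varphi_\omega Z_\omega)/t\},
$$
and let $\mathcal A$ be the area of its support. The neighbourhoods of radii $t$ and $t/2$ of any set have comparable areas, so $\int v\ge c\mathcal A$.

The image under $\varphi_\omega$ of the support of $\kappa u$ lies within $Ce^{-n\chi}/b$ of $f^{-N}x$. For large $n$ we have $t+Ce^{-n\chi}/b<r_n$, so $v$ vanishes on that image. Therefore
$$
\Big|\int v\,d(\varphi_\omega\sigma)\Big|=\int v\circ\varphi_\omega\,dz\ \ge\ c\,ab\,\mathcal A .
$$
Lemma \ref{en}$(c)$ bounds the square of the left side by $Ca\mathcal A\,\cE(\varphi_\omega\sigma)$. Hence $a\mathcal A\le Cb^{-2}\cE(\varphi_\omega\sigma)$. Applying the same lemma to $\varphi_\omega\nu'$, we get
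$$
\nu'(Z_\omega)^2\le Ca\mathcal A\,\cE(\varphi_\omega\nu')\le Cb^{-2}\,\cE(\varphi_\omega\sigma)\,\cE(\varphi_\omega\nu').
$$
By the Cauchy--Schwarz inequality and \eqref{avg},
$$
{\sum}'g_\omega\,\nu'(Z_\omega)\le Ce^{-n(\lambda_2-\eta)}e^{n(\lambda_2+2\eta)}\cE(\sigma)^{1/2}\le Ce^{3\eta n+2\eta k-c_*\epsilon n}.
$$
This is summable when $\eta$ is small in terms of $\epsilon$. By \eqref{union} and the Borel--Cantelli lemma, almost every $y$ satisfies $\dist(y,f^{-N}x)<r_n$ at all its large good times.

Given a small $r$, take the first good time with $r_n\le r$. Then $T_r(x,y)\le N$ and $n=(1+o(1))|\log r|/(\lambda_1-2\eta)$. Hence
$$
\limsup_{r\to0}\frac{T_r(x,y)}{|\log r|}\le\frac{1+\epsilon+\chi/h(\mu)}{\lambda_1-2\eta}\ .
$$
Let $\eta\to0$ and then $\epsilon\to0$, along sequences.
\end{proof}

\section{The rigid case}\label{sec:rigid}

By theorem \ref{dicho} it remains to treat rigid maps. Here the strong direction is not random, and arithmetic takes the place of theorem \ref{energy}, as in the linear example of \cite{STV2}. Related rigidity results for these maps are proved in \cite{Yu}.

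Choose linear coordinates $(s_0,t_0)$ in which $A=\operatorname{diag}(\alpha,\beta)$ and the images under $\Phi$ of the integral curves of $E=E_\omega$ are the level sets of $t_0$. Put $s=s_0\circ\Phi$, $t=t_0\circ\Phi$ and $\Gamma_k=F^{-k}(x+\Z^2)$.

\begin{lemma}\label{rigid}
\begin{itemize}
\item[(a)] The function $t$ is a smooth submersion with periodic differential, and $b_n\asymp|\beta|^n$. In particular $\lambda_2=\log|\beta|$.
\item[(b)] Distinct points $p,q\in\Gamma_k$ satisfy $|s(p)-s(q)|\,|t(p)-t(q)|\ge cD^{-k}$.
\item[(c)] For every $z\in\R^2$ there is $p\in\Gamma_k$ with $|p-z|\le C$ and $|t(p)-t(z)|\le CD^{-k}$.
\end{itemize}
\end{lemma}
\begin{proof}
The field $E$ defines a smooth foliation of $\T$, topologically conjugate to a linear one. By (H3) its slope is a quadratic irrational. So the return map to a smooth closed transversal has a quadratic irrational rotation number. Herman's theorem \cite{He} says that a $C^\infty$ circle diffeomorphism whose rotation number has bounded partial quotients is $C^\infty$-conjugate to a rotation. Hence the invariant measure of the return map, which is unique up to a factor, has a smooth positive density. This measure is $|dt|$, so $t$ is a smooth submersion. Its differential is periodic because $t(z+m)=t(z)+t_0(m)$.

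Since $t\circ F=\beta t$, the map $Df^n$ stretches the quotient of the tangent plane by $E$ by a factor $\asymp|\beta|^n$. By (D2) this factor is also $\asymp b_n$. This proves $(a)$.

The form $s_0t_0$ is proportional to an integral quadratic form with no non-trivial rational zero. So $|s_0t_0|\ge cD^{-k}$ on $A^{-k}\Z^2\setminus\{0\}$. Since $\Phi\Gamma_k$ is a translate of $A^{-k}\Z^2$, this is $(b)$. After multiplying $t_0$ by $D^k$, that lattice has a fixed covolume and no short vectors. Its covering radius is therefore bounded. As $\Phi-\mathrm{id}$ is bounded, $(c)$ follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{main} for rigid maps]
\emph{Item $(b)$.} Lift $y$ to $\R^2$, and apply lemma \ref{rigid}$(c)$ to $z=F^ny$ with $k=\lceil n\chi/\log D\rceil$. The point $p$ is within $CD^{-k}$ of a point $p'$ on the integral curve through $z$. The arc from $z$ to $p'$ has bounded length, because $s$ is monotone along the curve and, by compactness, changes by at least $c$ on each unit arc. Applying $F^{-n}$ we find, for almost every $y$,
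$$
\dist(y,f^{-(n+k)}x)\le C\big(a_n(y)^{-1}+D^{-k}|\beta|^{-n}\big)=e^{-n\lambda_1+o(n)}.
$$
So the upper limit is at most $\Lambda_\nu(\log D)\le\Lambda_\nu(h(\mu))$.

\emph{Item $(a)$.} Fix $\eta>0$ and a compact set $Y$ of positive measure and small diameter satisfying \eqref{Y}. Put $r_n=e^{-n(\lambda_1+2\eta)}$. Consider integers $k,j$ with
\begin{equation}\label{window}
0\le k\le n\chi/\log D,\qquad D^k\le|\beta|^j\le D^ke^{\eta n}.
\end{equation}
We estimate the measure of the set of $y$ such that
$$
a_n(y)\le e^{n(\lambda_1+\eta)},\qquad f^{n+j}y\in Y,\qquad \dist(y,f^{-(n+k)}x)\le r_n .
$$
Write $y=\varphi_\omega z$ with $\omega\in\Sigma_{n+j}$ and $z\in Y$. By (D3), for large $n$ there is $p\in\Gamma_k$ within distance one of $F^ny$ with
$$
|t(p)-t(F^ny)|\le Cr_n|\beta|^n\le CD^{-k}e^{-2\eta n}.
$$
For fixed $\omega$, the point $F^ny=F^{-j}(z+\omega)$ stays in a set of bounded diameter, on which $t$ varies by at most $C|\beta|^{-j}\le CD^{-k}$. By lemma \ref{rigid}$(b)$ only boundedly many points $p$ can occur. Each of them confines $t(z)$ to an interval of length $C|\beta|^jD^{-k}e^{-2\eta n}\le Ce^{-\eta n}$. The corresponding part of $Y$ is covered by $Ce^{\eta n}$ balls of radius $e^{-\eta n}$. Using \eqref{Y} and summing over $\omega$ with \eqref{gibbs}, we see that our set has measure at most $Ce^{-(d-1)\eta n}$.

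These bounds are summable over $n,k,j$. By the ergodic theorem, for almost every $y$ and all large $n$, each $k$ in \eqref{window} admits a $j$ in \eqref{window} with $f^{n+j}y\in Y$. So the Borel--Cantelli lemma gives \eqref{far}, with the present $r_n$, for all large $n$. We conclude as in section \ref{sec:conc}.
\end{proof}

\end{document}
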